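\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[square,authoryear]{natbib}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Generic finite-time blow-up of Riemannian cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
With a view to interpolation and trajectory planning on manifolds, we study the question of Pauley and Noakes whether Riemannian cubics extend for all time, as geodesics do. We show that generically they do not. On every closed manifold of dimension at least two, for a $C^2$-open and dense set of metrics, an open set of cubics reaches infinite speed in finite time. In particular, positive curvature does not prevent blow-up. The case of left-invariant metrics on $SO(3)$ is solved completely: all cubics are global if and only if two moments of inertia coincide.
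\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Background.}
A \emph{Riemannian cubic} on a Riemannian manifold $(Q,g)$ is a critical curve of $\frac12\int|D_t\dot q|^2dt$, where $D_t$ is the covariant derivative. These curves were introduced for interpolation in \cite{GaKa1985} and \cite{NoHePa1989}; see also \cite{CrSL1995}. Their reduction by symmetry is developed in \cite{GBHoRa2011} and \cite{GBHoMeRaVi2012}, and their Hamiltonian dynamics is explored in \cite{BaStCaKo2017}. On a complete manifold the boundary value problem behaves as it does for geodesics: a minimizer exists for any prescribed end positions and velocities, \cite{GiGiPi2002}, \cite{Sc2013}.

The initial value problem is less well understood, because the conserved energy does not bound the speed. Call $g$ \emph{cubically complete} if every cubic extends to all of $\R$. \cite{PaNo2012} asked whether complete Riemannian manifolds have this property. They proved that complete locally symmetric spaces of nonnegative curvature do, and that manifolds of strictly negative curvature do not. These two theorems leave undecided the non-symmetric metrics of positive curvature and the metrics whose curvature changes sign. To our knowledge, the question has remained open for both classes, and even for the left-invariant metrics of the rigid body, whose cubics are studied in \cite{NoRa2016}.

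\paragraph{Goals.}
We answer the question for generic metrics, with no hypothesis on curvature or topology, and for all rigid bodies. There are three results.
\begin{itemize}
\item On every closed manifold of dimension $n\ge2$ there is a $C^2$-open and dense set of smooth metrics for which an open set of initial data produces cubics with $|\dot q(t)|\asymp(t_*-t)^{-1}$ at a finite time $t_*$ (Theorem \ref{thm:generic}).
\item Every homogeneous metric on such a manifold is a $C^\infty$ limit of cubically incomplete metrics (Theorem \ref{thm:smooth}). Thus the completeness theorem of Pauley and Noakes for compact symmetric spaces is unstable even under $C^\infty$-small perturbations.
\item A left-invariant metric on $SO(3)$ is cubically complete if and only if two of its moments of inertia are equal (Theorem \ref{thm:body}).
\end{itemize}

\paragraph{Motivation and approach.}
Shooting methods for splines integrate the cubic equation from trial initial data, so it matters whether blow-up occurs on open sets of data. To find such sets we reduce the equation by rescalings of time, in the spirit of \cite{McG1974}. An attracting periodic orbit of the reduced flow, along which the speed increases, then gives robust blow-up.

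We create such an orbit by using the curvature along the curve as a control. A small control keeps a cubic from approaching the geodesics, and the resulting recurrent trajectory can be closed. The control is then realized by a conformal change of the metric in a thin tube. Finally, a rapidly oscillating change of the derivative of the curvature makes the orbit attracting. Perturbing curvature in thin tubes is a familiar device for geodesic flows, \cite{Co2010}, \cite{LaRiRu2016}, and our closing step should be compared with the $C^1$ closing lemma of \cite{Ri2012}. We gain a derivative because curvature enters the cubic equation directly. The last step is a fourth order version of the alternating gradient focusing of \cite{CoLiSn1952}.

\section{Geometric setting}

Throughout, $Q$ is a closed connected manifold of dimension $n\ge2$, and all metrics are smooth. We fix an even smooth function $\chi:\R\to[0,1]$, supported in $(-1,1)$ and equal to $1$ near $0$.

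\subsection{Reduction by scaling}

With the convention $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, the equation for cubics is the system
\begin{equation}\label{cubic}
\dot q=v,\qquad D_tv=a,\qquad D_ta=j,\qquad D_tj=-R(a,v)v
\end{equation}
on $TQ\oplus TQ\oplus TQ$. It conserves $H=\frac12|a|^2-\ip jv$. Rescaling time acts by $(q,v,a,j)\mapsto(q,\lambda v,\lambda^2a,\lambda^3j)$, $\lambda>0$. Let $\mathcal P$ be the quotient of $\{v\ne0\}$ by this action. This manifold does not depend on $g$. When time is replaced by arclength $s$, the system \eqref{cubic} descends to a vector field $X_g$ on $\mathcal P$. Since \eqref{cubic} involves only the connection and the curvature, \emph{the map $g\mapsto X_g$ is continuous from the $C^2$ topology to the topology of locally uniform convergence}.

Put $\rho=|v|$ and write
\[
v=\rho T,\qquad a=\rho^2(mT+k),\qquad j=\rho^3(\alpha T+l),\qquad h=H/\rho^4,
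\]
with $k,l\perp T$. Then $z=(q,T,k,l,m,h)$ parametrizes $\mathcal P$, and $\alpha=\frac12(m^2+|k|^2)-h$. Let a prime denote $d/ds$, let $D$ be the normal covariant derivative with respect to $s$, and let $R_T=R(\cdot,T)T$. Separating tangential and normal parts in \eqref{cubic} gives $\rho'=m\rho$ and the \emph{reduced cubic equations}
\begin{framed}
\begin{equation}\label{reduced}
\begin{aligned}
q'&=T, & Dk&=l-3mk, & m'&=\tfrac32(|k|^2-m^2)-h,\\
\nabla_sT&=k, & Dl&=-3ml-(R_T+\alpha)k,\quad & h'&=-4mh.
\end{aligned}
\end{equation}
\end{framed}
\noindent Thus $k$ is the curvature vector of the base curve $q(s)$. Eliminating $l$ gives
\begin{equation}\label{fourth}
D^2k+6mDk+(R_T+5m^2+5|k|^2-4h)k=0.
\end{equation}

A \emph{self-similar cubic} is a periodic orbit of $X_g$ on which $h=0$ and $m>0$. It is \emph{attracting} if all its Floquet multipliers in $\mathcal P$, apart from the trivial one, have modulus less than $1$.

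\begin{lemma}\label{lem:trap}
A metric $g$ with a self-similar cubic is cubically incomplete. If this cubic is attracting, there are a $C^2$-neighborhood of $g$, a nonempty open set of initial data, and constants $0<c<C$ with the following property. For every metric in the neighborhood, every cubic with such data has a finite maximal time $t_*$ and satisfies
\begin{equation}\label{rate}
\frac{c}{t_*-t}\le|\dot q(t)|\le\frac{C}{t_*-t},\qquad 0\le t<t_*.
\end{equation}
\end{lemma}

\begin{proof}
Suppose a forward orbit stays in a compact subset of $\{m>0\}$. Then $\rho$ grows exponentially in $s$, so $t_*=\int_0^\infty\rho^{-1}ds$ is finite. Integrating $d(1/\rho)/dt=-m$ gives \eqref{rate}. An attracting periodic orbit has arbitrarily small compact neighborhoods $\mathcal W$ with smooth boundary along which $X_g$ points strictly inward. This property and positive bounds for $m=\ip av/|v|^3$ on $\mathcal W$ persist under $C^2$-small changes of $g$. Take the data which project to the interior of $\mathcal W$.
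\end{proof}

\subsection{Variations}

Vary a unit speed curve with a normal variation field $y$. The standard formulas are
\begin{equation}\label{var}
\delta(ds)=-\ip ky\,ds,\qquad \delta T=Dy,\qquad \delta k=D^2y+R_Ty+\ip kyk,
\end{equation}
where normal fields are differentiated with the normal connection. Suppose that $m$ solves its equation in \eqref{reduced} along each varied curve, and that $h=0$ on the reference curve. Then \eqref{var} gives
\[
(\delta m)'=-3m\,\delta m+3\ip{k}{D^2y+(R_T+\alpha)y}-\delta h .
\]
Suppose also that the reference curve satisfies \eqref{reduced} with $R_T$ replaced by $R_T+S$, where $S$ is a field of symmetric endomorphisms of $T^\perp$. For a cubic, $S=0$. The field $J=\rho^3k$ then obeys
\begin{equation}\label{jacobi}
DJ=\rho^3l,\qquad D^2J+(R_T+\alpha+S)J=0.
\end{equation}
Combining the last two displays, we find
\begin{equation}\label{eta}
(\rho^3\eta)'=-\rho^3\big(3\ip{Sk}{y}+\delta h\big),\qquad\text{where}\quad
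\eta:=\delta m-3\ip k{Dy}+3\ip ly .
\end{equation}

\subsection{Conformal changes along a curve}

Let $\tilde g=e^{2\varphi}g$. For $|T|=1$ and $X\perp T$, the conformal transformation law of the curvature reads
\begin{equation}\label{conf}
\tilde R(X,T)T=R_TX-\Theta(T,T)X-(\Theta X)^\perp,\qquad
\Theta=\nabla^2\varphi-d\varphi\otimes d\varphi+\tfrac12|d\varphi|^2g.
\end{equation}
If $\varphi$ vanishes along a curve, its arclength and normal connection are unchanged, and its curvature vector becomes $k-\operatorname{grad}\varphi$.

Let $\gamma$ be a closed immersed curve. A time $s$ is \emph{simple} if $\gamma(s)$ is visited only once per period, and \emph{multiple} otherwise. Simple times form an open set, and a compact set of simple times stays simple under $C^1$-small perturbations of $\gamma$. Let $P(s,y)$ be a smooth function on the normal bundle which is a homogeneous polynomial of degree $d\in\{2,3\}$ in $y$ and vanishes for $s$ near the multiple times. For small $r>0$ the formula
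\begin{equation}\label{tube}
\varphi_r(\exp_{\gamma(s)}y)=\chi(|y|/r)\,P(s,y),
\end{equation}
extended by zero, defines a smooth function on $Q$. Its Taylor expansion along the whole of $\gamma$ is $P$. Differentiating in Fermi coordinates gives
\begin{equation}\label{tubeest}
\|\varphi_r\|_{C^2}\le C_n\,r^{d-2}\sup_{s,\,|y|=1}|P(s,y)|+O(r^{d-1}),\qquad r\to0,
\end{equation}
where $C_n$ depends only on $n$ and $\chi$.

\section{Closed approximate cubics}

In this section we fix $g$ and $\varepsilon>0$, and construct a periodic solution of the reduced equations with a curvature error smaller than $\varepsilon$.

\paragraph{The controlled equations.}
Set $h=0$, so that $\alpha=\frac12(m^2+|k|^2)$, and consider
\begin{equation}\label{control}
\begin{gathered}
q'=T,\qquad \nabla_sT=k,\qquad m'=\tfrac32(|k|^2-m^2),\\
Dk=l-3mk,\qquad Dl=-3ml-(R_T+\alpha+S)k.
\end{gathered}
\end{equation}
The \emph{control} $S(s)$ is a smooth field of symmetric endomorphisms of $T^\perp$. To prescribe it in advance, we give its matrix in a $D$-parallel orthonormal frame. An \emph{$\varepsilon$-trajectory} is a solution of \eqref{control} with
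\[
0<S<\varepsilon\ \text{ as quadratic forms},\qquad m>0,\qquad (k,l)\ne0 .
\]
The last two conditions are preserved in forward time. The zeros of $k$, called \emph{inflections}, are isolated, because $Dk=l\ne0$ there. Unless stated otherwise, \emph{close} means $C^\infty$-close, controls included, after a reparametrization close to the identity.

Away from inflections these trajectories are flexible. The last equation of \eqref{control} prescribes only the vector $Sk$. If $k\ne0$, any change $f$ in this vector is produced by adding to $S$ the symmetric endomorphism
\begin{equation}\label{ranktwo}
\frac{f\otimes k+k\otimes f}{|k|^2}-\frac{\ip fk\,k\otimes k}{|k|^4}.
\end{equation}
So consider a compact arc of an $\varepsilon$-trajectory without inflections. Take any curve close to its base curve, and solve the equation for $m$ along it from a nearby initial value. The result is a nearby $\varepsilon$-trajectory. Also, two controls for the same trajectory can be patched by a partition of unity, since $\{0<S<\varepsilon\}$ is convex.

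\begin{lemma}[Gluing]\label{lem:glue}
Let $z$ be an $\varepsilon$-trajectory on $[a,b]$ without inflections. Let $z_-$ and $z_+$ be $\varepsilon$-trajectories sufficiently close to $z$ on $[a,b]$. Then there is an $\varepsilon$-trajectory which begins along $z_-$ and ends along $z_+$. It tends to $z$ as $z_\pm$ tend to $z$.
\end{lemma}

\begin{proof}
Interpolate between the base curves of $z_-$ and $z_+$ with a fixed cutoff. Displace the resulting curve by $\theta y$, where $\theta\in\R$ and $y$ is the curvature vector times a fixed nonzero, nonnegative bump function supported in $(a,b)$. Solve the equation for $m$ starting from the value given by $z_-$. By the preceding paragraph, it remains only to choose $\theta$ so that the final value of $m$ is that of $z_+$. When $z_\pm=z$, this holds at $\theta=0$, and \eqref{eta} gives
\[
\frac{\partial m(b)}{\partial\theta}\Big|_{\theta=0}=-\frac{3}{\rho(b)^3}\int_a^b\rho^3\ip{Sk}{y}\,ds<0,
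\]
because $S>0$. The implicit function theorem now provides a small $\theta$ for all $z_\pm$ close to $z$.
\end{proof}

\paragraph{An a priori bound.}
The reduced phase space is not compact, but forward trajectories stay in compact sets.

\begin{lemma}\label{lem:bound}
For any control on $[0,\infty)$ with $0<S<\varepsilon$, a solution of \eqref{control} with $m(0)>0$ exists for all $s\ge0$ and is bounded.
\end{lemma}

\begin{proof}
Let $N=(\alpha^2+|l|^2)^{1/4}$, so that $m,|k|\le\sqrt2N$ and $|l|\le N^2$. From \eqref{control} we get $\alpha'=\ip kl-3m\alpha$, and hence $(N^4)'=-6mN^4-2\ip{(R_T+S)k}{l}$. Therefore
\begin{equation}\label{Nineq}
N'\le-\tfrac32mN+C,
\end{equation}
which gives global existence.

We claim that there are $c,N_0>0$ such that $N(s_0)\ge N_0$ implies $\int_{s_0}^{s_0+1/N(s_0)}m\,ds\ge c$. If not, take a sequence of counterexamples with $N(s_0)\to\infty$ and integrals tending to $0$. In a parallel normal frame, multiply $s-s_0$ by $N(s_0)$, divide $m$ and $k$ by $N(s_0)$, and divide $l$ by $N(s_0)^2$. This divides $R_T+S$ by $N(s_0)^2$. By \eqref{Nineq}, a subsequence converges on $[0,1]$ to a solution of the equations for $(k,l,m)$ with $R_T+S=0$, $N(0)=1$ and $m\equiv0$. These equations then force $k\equiv0$ and $l\equiv0$, a contradiction.

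By the claim and \eqref{Nineq}, $N(s_0+1/N(s_0))\le e^{-3c/2}N(s_0)+C/N(s_0)$ whenever $N(s_0)\ge N_0$. After enlarging $N_0$, the right side is at most $N(s_0)$. Put $s_1=0$ and $s_{i+1}=s_i+1/\max(N(s_i),N_0)$. Then $N(s_{i+1})\le\max(N(s_i),N_0+C/N_0)$. So $N(s_i)$ is bounded, $s_i\to\infty$, and $N$ is bounded by \eqref{Nineq}.
\end{proof}

\paragraph{Escape from the geodesics.}
An uncontrolled orbit may converge to the set $\{k=l=0,\ m=0\}$ of geodesics, where no speed is gained. A small control prevents this.

\begin{lemma}\label{lem:pump}
There are an integer $p\ge2$ and an $\varepsilon$-trajectory on $[0,\infty)$ such that $S=\varepsilon/2$ on every interval $[ip,ip+1]$, and $(k,l)(ip)$ does not tend to $0$ as $i\to\infty$.
\end{lemma}

\begin{proof}
We first study, along a unit speed geodesic, the linear equation
\begin{equation}\label{linear}
D^2J+(R_T+\varepsilon/2+U)J=0,\qquad \|U\|<\varepsilon/2,
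\end{equation}
with $U$ symmetric. Write $w=(J,DJ)$, and call a solution \emph{free} if $U=0$. Let $\Sigma$ be the compact manifold of initial data $(q,T,w)$ with $|w|=1$.

Fix data in $\Sigma$ and consider controls compactly supported in $(0,1)$. The derivative of $U\mapsto w(1)$ at $U=0$ is onto. Otherwise, by variation of constants, some free solution $Y\ne0$ would satisfy $\int_0^1\ip{UJ}{Y}ds=0$ for all $U$. By \eqref{ranktwo}, $Y$ would then vanish wherever $J\ne0$, which is impossible. Finitely many controls already span the image. The inverse function theorem with parameters and the compactness of $\Sigma$ therefore give a constant $c\in(0,1)$ with the following property. If $w_*$ is the free value of $w(1)$, then every point within distance $c|w_*|$ of $w_*$ can be reached. By linearity, this holds for all nonzero data and on every unit interval.

Start from data in $\Sigma$ and evolve freely on $[0,1]$. The free value $w_*$ at time $2$ satisfies $|w_*|\ge c'$ for a uniform $c'>0$. The free propagator $\Phi$ from time $2$ to time $p$ preserves volume, so there is a vector $e$ with $|e|=cc'$ and $|\Phi e|\ge cc'$. Use the interval $[1,2]$ to reach one of the points $w_*\pm e$, chosen so that $|\Phi(w_*\pm e)|\ge cc'$. On each later unit interval, steer to $1+c$ times the free value. Then $|w(p)|\ge cc'(1+c)^{p-2}$. Fix $p$ so that this exceeds $3$.

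Now return to \eqref{control}, and put $r=(|k|^2+|l|^2)^{1/2}$. Written in the variables $(k,l)/r(0)$, the system with $S=\varepsilon/2+U$ depends smoothly on $r(0)$ and $m(0)$. When both vanish, it reduces to \eqref{linear}. By continuous dependence and a finite covering of $\Sigma$, there is $\delta>0$ such that, whenever $0<r(0)\le\delta$ and $0<m(0)\le\delta$, some $U$ compactly supported in $(1,p)$ achieves $r(p)\ge2r(0)$.

Start from any state with $r,m>0$. On $[ip,(i+1)p]$ apply such a control if $r(ip),m(ip)\le\delta$, and take $S=\varepsilon/2$ otherwise. Suppose that $r(ip)\to0$. By Lemma \ref{lem:bound} the linear equations for $(k,l)$ have bounded coefficients, so $r(s)\to0$. The equation for $m$ then gives $m(s)\to0$. Hence $r((i+1)p)\ge2r(ip)>0$ for all large $i$, a contradiction.
\end{proof}

\paragraph{Closing.}
Let $z$ be the trajectory of Lemma \ref{lem:pump}. By Lemma \ref{lem:bound}, a subsequence $z(i_\nu p)$ converges to a state with $(k,l)\ne0$ and $m\ge0$. The arcs $z(i_\nu p+\cdot)$ solve the same autonomous equation on $[0,1]$, so they converge in $C^\infty$. On some $[a,b]\subset(0,1)$ the limit arc has $k\ne0$ and $m>0$. For large $\nu<\nu'$, apply Lemma \ref{lem:glue} with
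\[
z_-=z(i_{\nu'}p+\cdot),\qquad z_+=z(i_\nu p+\cdot).
\]
Together with the part of $z$ between these two arcs, this gives a \emph{periodic} $\varepsilon$-trajectory. We call it $z$ again and denote its base curve by $\gamma$.

\paragraph{General position.}
To use \eqref{tube}, we must make the control vanish near the multiple times of $\gamma$. We do this in three steps.

(1) Let $s_1,\dots,s_M$ be the inflections in one period. If there are none, let $s_1$ be any time. We first make these times simple. Take a short interval $I$ around $s_\nu$ on whose closure $\gamma$ is an embedding and has no other inflection. Since $n\ge2$, the image of the complement of $I$ is nowhere dense. Choose a nearby $\varepsilon$-trajectory on $I$ whose base point at $s_\nu$ avoids this image, and which still has $k(s_\nu)=0$ if $s_\nu$ is an inflection. Glue it to $z$ on both sides of $s_\nu$ inside $I$, using Lemma \ref{lem:glue}. If the change is small, $s_\nu$ becomes simple, no inflection is created, and the times already treated remain simple.

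(2) Choose disjoint closed intervals $I_\nu$ of simple times, with $s_\nu$ in the interior of $I_\nu$. By Whitney's general position theorem, \cite{GoGu1973}, $\gamma$ is a $C^\infty$ limit of curves $\tilde\gamma$ which are embedded if $n\ge3$, and whose only multiple points are finitely many transverse double points if $n=2$. Remove small fixed neighborhoods of the $s_\nu$, well inside the $I_\nu$. On each remaining arc, $\tilde\gamma$ is the base curve of an $\varepsilon$-trajectory close to $z$. Glue these trajectories to $z$ inside the intervals $I_\nu$. The times in $I_\nu$ remain simple, and elsewhere the new base curve is $\tilde\gamma$. If $n\ge3$ it is therefore embedded, and we are done. If $n=2$ it has only finitely many transverse double points, none at an inflection.

(3) Let $n=2$, so that $S$ is a scalar, and let $s_0$ be a multiple time. On a short interval around $s_0$, free of inflections and of other multiple times, solve \eqref{control} from the state $z(s_0)$ with the control
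\[
S_\sigma(s)=\big(1-\chi((s-s_0)/\sigma)\big)S(s).
\]
As $\sigma\to0$, the solution tends to $z$ uniformly. Away from $s_0$ it is an $\varepsilon$-trajectory and converges in $C^\infty$. Glue it to $z$ on both sides at a fixed distance from $s_0$, and do the same at every multiple time. The new base curve is $C^1$-close to the old one, and both branches still pass through each old double point. Transverse double points persist uniquely under $C^1$-small perturbations, and no new ones appear. So the new control vanishes near all multiple times.

We have proved the following statement.

\begin{proposition}\label{prop:closed}
For every $g$ and every $\varepsilon>0$, the system \eqref{control} has a periodic solution with $m>0$, $(k,l)\ne0$ and $0\le S<\varepsilon$, such that the base curve has finitely many multiple times and $S$ vanishes near them.
\end{proposition}

\section{Generic blow-up}

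We now turn the solution of Proposition \ref{prop:closed} into an attracting self-similar cubic of a nearby conformal metric. Let $\gamma$ be its base curve and $L$ its period.

\paragraph{Realization of the control.}
Take $P(s,y)=-\frac12\ip{S(s)y}{y}$ in \eqref{tube} and put $g_1=e^{2\varphi_r}g$. Along $\gamma$ the function $\varphi_r$ and its differential vanish, and its Hessian is $-S$ on $T^\perp$ and annihilates $T$. So the connection is unchanged at the points of $\gamma$, while \eqref{conf} replaces $R_T$ by $R_T+S$. Our periodic solution is therefore a self-similar cubic of $g_1$. By \eqref{tubeest}, for small $r$,
\begin{equation}\label{size}
\|\varphi_r\|_{C^2}\le C_n\varepsilon .
\end{equation}
From now on $g_1$ is the reference metric. The speed is multiplied in each period by
\[
\Lambda=\exp\int_0^Lm\,ds>1.
\]

\paragraph{The linearized equations.}
Write nearby cubics as normal graphs over $\gamma$. By \eqref{var} and $l=Dk+3mk$, the quantities $(y,Dy,D^2y,D^3y,\eta,\delta h)$ are linear coordinates on the quotient of $T_z\mathcal P$ by the flow direction. By \eqref{reduced} and \eqref{eta},
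\[
(\delta h)'=-4m\,\delta h,\qquad \eta'=-3m\eta-\delta h .
\]
Two Floquet multipliers are therefore $\Lambda^{-4}$ and $\Lambda^{-3}$. The others belong to the invariant subspace $\eta=\delta h=0$, on which $\delta m=3\ip k{Dy}-3\ip ly$.

The commutator of $\delta$ and $D$ on normal fields involves only $y$ and $Dy$. Indeed, it consists of the change of arclength and the curvature of the normal bundle. Hence \eqref{var} shows that $\delta(Dk)=D^3y$ up to terms of order at most one in $y$, and $\delta(D^2k)=D^4y$ up to terms of order at most two. On the invariant subspace, the linearization of \eqref{fourth} thus has the form
\begin{equation}\label{liny}
D^4y+6mD^3y+A_2D^2y+A_1Dy+A_0y=0,
\end{equation}
where the $A_i$ are smooth periodic fields of endomorphisms of $T^\perp$.

\paragraph{Adding a potential.}
Let $V(s)$ be any smooth $L$-periodic function which vanishes near the finitely many inflections and multiple times. Let $\psi_r$ be the function \eqref{tube} for the metric $g_1$ and the cubic polynomial
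\[
P(s,y)=-V(s)\left(\frac{\ip ky|y|^2}{2|k|^2}-\frac{\ip ky^3}{3|k|^4}\right),
\]
and put $g_2=e^{2\psi_r}g_1$. The $2$-jet of $\psi_r$ vanishes along $\gamma$. So we still have a self-similar cubic, and the only term of \eqref{fourth} whose linearization changes is $R_Tk$.

Along $\gamma$ the tensor $\nabla^3\psi_r$ is symmetric, annihilates $T$, and equals the third derivative of $P$ in $y$ on $T^\perp$. By \eqref{conf}, the linearization of $R_Tk$ gains the term $-\nabla^3\psi_r(y,k,\cdot)$. The derivative of $P$ in the direction $k$ is $-\frac12V|y|^2$, so this term is $Vy$. Thus $A_0$ is replaced by $A_0+V$ in \eqref{liny}, independently of $r$. On the other hand, \eqref{tubeest} gives $\|\psi_r\|_{C^2}=O(r)$. \emph{An arbitrarily large potential $V$ therefore costs an arbitrarily small $C^2$ perturbation.}

The substitution $u=\rho^{3/2}y$ removes the third derivative and leaves
\begin{equation}\label{linu}
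D^4u+Vu=C_2D^2u+C_1Du+C_0u,
\end{equation}
where the $C_i$ are periodic and independent of $V$. The multipliers for $y$ are $\Lambda^{-3/2}$ times those for $u$. It remains to choose $V$ so that the multipliers of \eqref{linu} have modulus less than $\Lambda^{3/2}$.

\paragraph{Strong focusing.}
No constant potential makes all solutions of $u^{(4)}+Vu=0$ bounded, but an oscillating one can.

\begin{lemma}\label{lem:focus}
There is a smooth $2\pi$-periodic real function $V_0$ such that the scalar equation $u^{(4)}+V_0(\tau)u=0$ has four distinct Floquet multipliers of modulus $1$.
\end{lemma}

\begin{proof}
For $|\kappa|\le\frac14$, consider the self-adjoint operator $(-i\partial_\tau+\kappa)^4+2\nu\cos\tau$ on $L^2(\R/2\pi\mathbb Z)$. For $\nu=0$ its lowest eigenvalue $\kappa^4$ is simple and uniformly isolated. By analytic perturbation theory, \cite{Ka1966}, the lowest eigenvalue $\lambda(\kappa,\nu)$ is analytic for small $\nu$, and
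\[
\lambda(\kappa,\nu)=\kappa^4-\nu^2\left(\frac1{(1+\kappa)^4-\kappa^4}+\frac1{(1-\kappa)^4-\kappa^4}\right)+O(\nu^3).
\]
Complex conjugation shows that $\lambda$ is even in $\kappa$. The expression in parentheses is $2+20\kappa^2+O(\kappa^4)$. So we can fix a small $\nu\ne0$ for which $\partial_\kappa^2\lambda(0,\nu)<0$ and $\lambda(\frac14,\nu)>\lambda(0,\nu)$. A value $\lambda_0$ slightly below $\lambda(0,\nu)$ is then attained at two points $0<\kappa_1<\kappa_2<\frac14$, and also at $-\kappa_1$ and $-\kappa_2$. Take $V_0=2\nu\cos\tau-\lambda_0$. The corresponding eigenfunctions, multiplied by $e^{i\kappa\tau}$, are solutions with multipliers $e^{\pm2\pi i\kappa_1}$ and $e^{\pm2\pi i\kappa_2}$.
\end{proof}

Expand the solution with given real data $(u,u',u'',u''')$ at time $\tau$ in these four Floquet solutions, and add the squared moduli of the coefficients. This defines a positive definite quadratic form on $\R^4$. Its matrix $(G_{ij}(\tau))_{0\le i,j\le3}$ is $2\pi$-periodic, and its value is constant along solutions.

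Let $\omega$ be a large integer multiple of $2\pi/L$, and take for the moment $V(s)=\omega^4V_0(\omega s)$. In terms of $u_i=\omega^{-i}D^iu$, equation \eqref{linu} becomes
\[
Du_i=\omega u_{i+1}\quad(i=0,1,2),\qquad
Du_3=-\omega V_0(\omega s)u_0+\sum_{i=0}^2\omega^{i-3}C_iu_i .
\]
Since $D$ is a metric connection, the terms of order $\omega$ conserve the periodic positive definite form
\[
E=\sum_{i,j}G_{ij}(\omega s)\ip{u_i}{u_j}.
\]
Hence $|E'|\le C\omega^{-1}E$, with $C$ independent of $\omega$. The multipliers of \eqref{linu} therefore have modulus at most $e^{CL/2\omega}$. Fix $\omega$ so large that this is less than $\Lambda^{3/2}$.

Now cut $V$ off near the inflections and multiple times. This changes $V$ by an arbitrarily small amount in $L^1$. The monodromy depends continuously on $V\in L^1$, so the multipliers still have modulus less than $\Lambda^{3/2}$. Finally, choose $r$ so that $\|\psi_r\|_{C^2}<\varepsilon$, the norm being measured with $g$. The metric $g_2$ has an attracting self-similar cubic. By \eqref{size}, it equals $e^{2\varphi}g$ with $\|\varphi\|_{C^2}\le(C_n+1)\varepsilon$.

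Since $g$ and $\varepsilon$ were arbitrary, the union of the neighborhoods given by Lemma \ref{lem:trap} is open and dense. This proves our main result.

\begin{theorem}[Generic blow-up]\label{thm:generic}
Let $Q$ be a closed manifold of dimension $n\ge2$. There is a $C^2$-open set of smooth Riemannian metrics on $Q$, which is $C^2$-dense in every conformal class, with the following property. For each metric in this set, there is a nonempty open set of initial data $(q,\dot q,D_t\dot q,D_t^2\dot q)$ whose Riemannian cubics cease to exist at a finite time $t_*$, with
\[
\frac{c}{t_*-t}\le|\dot q(t)|\le\frac{C}{t_*-t}
\]
for some constants $0<c<C$. In particular, the cubically complete metrics are nowhere dense in the $C^2$ topology.
\end{theorem}

\paragraph{Example: positive curvature.}
Strict bounds on sectional curvature are $C^2$-open conditions. So, on every closed manifold which admits positive curvature, an open and dense set of the positively curved metrics is cubically incomplete. On $S^n$ such metrics exist with curvature arbitrarily close to $1$.

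\paragraph{Example: tension and potentials.}
Adding $\frac12\tau^2|\dot q|^2+W(q)$ to the Lagrangian, with $\tau$ constant and $W$ smooth, adds $\tau^2a-\operatorname{grad}W$ to the last equation of \eqref{cubic}. On the trapping region $\mathcal W$ of Lemma \ref{lem:trap}, this changes the reduced equations by $O(\rho^{-2})$ for large $\rho$. Since $\rho$ increases there, all data over the interior of $\mathcal W$ with sufficiently large speed remain trapped. Theorem \ref{thm:generic} thus holds, with the same set of metrics, for cubics in tension and for cubics with any smooth potential.

\section{Smooth perturbations of homogeneous metrics}

Near a degenerate closed geodesic, a self-similar cubic can be created by a $C^\infty$-small perturbation. Let $\gamma$ be an embedded closed geodesic of length $L$ with a nonzero periodic normal Jacobi field $Y$. We keep the curve fixed and change its curvature vector by changing the metric. Below, $\theta>0$ is small and $O(\theta)$ refers to every $C^r$ norm.

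\paragraph{The periodic solution.}
Choose a smooth periodic function $\beta$ of mean $1$ which vanishes near the zeros of $Y$. For a periodic function $\mu$ of mean $1$, close to the constant $1$, set
\[
F(s)=3\int_0^s(\beta-\mu),\qquad b^2=\frac{\int_0^L\mu^2}{\int_0^Le^{2\theta F}|Y|^2},\qquad m=\theta\mu,\qquad k=\theta be^{\theta F}Y .
\]
The equation $m'=\frac32(|k|^2-m^2)$ is equivalent to $\mu=1+\theta\,\mathcal T(\mu,\theta)$. Here $\mathcal T(\mu,\theta)$ is the mean zero primitive of $\frac32(b^2e^{2\theta F}|Y|^2-\mu^2)$, which is periodic by the choice of $b$. The implicit function theorem in $C^0$ gives a solution $\mu$ near $1$. Differentiating the equation repeatedly shows that $\mu=1+O(\theta)$. In particular $m>0$.

With $\rho=\exp\int_0^sm$, we have $J=\rho^3k=\theta b\exp\big(3\theta\int_0^s\beta\big)Y$. By the choice of $\beta$ and \eqref{ranktwo}, there is a periodic symmetric field $S=O(\theta)$ with
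\[
SY=-(3\theta\beta'+9\theta^2\beta^2)Y-6\theta\beta\,DY .
\]
The Jacobi equation for $Y$ then gives $D^2J+(R_T+S)J=0$.

\paragraph{The metric.}
Put $\alpha=\frac12(m^2+|k|^2)$ and $A=\alpha-S+k\otimes k-|k|^2$. In a fixed tubular neighborhood of radius $r_0$, define
\[
\varphi(\exp_{\gamma(s)}y)=\chi(|y|/r_0)\left(-\ip ky+\tfrac12\ip{Ay}y\right),
\]
so that $\varphi=O(\theta)$. For the metric $e^{2\varphi}g$, the curve $\gamma$ has curvature vector $k$. Since $\nabla^2\varphi(T,T)=0$ along the $g$-geodesic $\gamma$, formula \eqref{conf} gives
\[
\tilde R_T=R_T-A+k\otimes k-|k|^2=R_T+S-\alpha .
\]
Hence $D^2J+(\tilde R_T+\alpha)J=0$. Together with the equation for $m$, and with $l=Dk+3mk$, this is \eqref{reduced} with $h=0$. So $e^{2\varphi}g$ has a self-similar cubic, and Lemma \ref{lem:trap} applies.

\paragraph{Homogeneous metrics.}
Every closed manifold has a prime closed geodesic $\gamma$, by the theorem of Lyusternik and Fet. If $g$ is homogeneous, Killing fields span every tangent space, and their inner products with $\gamma'$ are constant. So $\gamma(s_1)=\gamma(s_2)$ implies $\gamma'(s_1)=\gamma'(s_2)$, and $\gamma$ is embedded. The normal part of a Killing field which is not tangent to $\gamma$ supplies $Y$. We arrive at the following result.

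\begin{theorem}[Smooth instability]\label{thm:smooth}
Suppose that $(Q,g)$ has an embedded closed geodesic with a nonzero periodic normal Jacobi field. Then $g$ is a $C^\infty$ limit of cubically incomplete metrics conformal to $g$. This applies to every compact homogeneous space of dimension at least two, and in particular to round spheres and flat tori.
\end{theorem}

\section{The rigid body}

Consider a left-invariant metric on $SO(3)$ with principal moments of inertia $I_1,I_2,I_3>0$. Let $\Omega$ be the body angular velocity, and use the orthonormal components $\xi_i=\sqrt{I_i}\,\Omega_i$. Euler's equations for geodesics are $\dot\xi=B(\xi)$, where
\[
B(\xi)=(c_1\xi_2\xi_3,\;c_2\xi_3\xi_1,\;c_3\xi_1\xi_2),\qquad c_1=\frac{I_2-I_3}{\sqrt{I_1I_2I_3}},
\]
and $c_2,c_3$ are obtained by cyclic permutation. Note that $c_1+c_2+c_3=0$.

\paragraph{The reduced equations.}
The reduced Lagrangian for cubics is $\ell(\xi,\dot\xi)=\frac12|\dot\xi-B(\xi)|^2$. By the second order Euler--Poincar\'e theorem of \cite{GBHoMeRaVi2012} and \cite{GBHoRa2011}, a curve in the group is a cubic if and only if $\pi=\partial\ell/\partial\xi-\frac{d}{dt}\partial\ell/\partial\dot\xi$ satisfies $\dot\pi=\operatorname{ad}^*_\xi\pi$. Explicitly,
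\begin{framed}
\begin{equation}\label{EP}
\dot\xi=B(\xi)+a,\qquad \dot a=-dB(\xi)^{\mathsf T}a-\pi,\qquad \dot\pi=\operatorname{ad}^*_\xi\pi .
\end{equation}
\end{framed}
\noindent The momentum $\pi$ stays on a coadjoint orbit and is therefore bounded.

\paragraph{Case of two equal moments.}
Let $I_1=I_2$, so that $c_3=0$ and $c_1=-c_2=c$. Then \eqref{EP} gives
\begin{align*}
\dot a_1&=c\xi_3a_2-\pi_1, & \dot a_2&=-c\xi_3a_1-\pi_2, & \dot a_3&=c(\xi_1a_2-\xi_2a_1)-\pi_3,\\
\dot\xi_1&=c\xi_3\xi_2+a_1, & \dot\xi_2&=-c\xi_3\xi_1+a_2, & \dot\xi_3&=a_3.
\end{align*}
The terms containing $\xi_3$ are infinitesimal rotations. So $|(a_1,a_2)|$ grows at most linearly, $|(\xi_1,\xi_2)|$ at most quadratically, and then $a_3$ and $\xi_3$ at most polynomially. All cubics are global.

\paragraph{Case of three distinct moments.}
Now $c_1c_2c_3\ne0$. We look for a solution
\begin{equation}\label{ansatz}
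\xi=\frac{X}{t_*-t},\qquad a=\frac{A}{(t_*-t)^2},\qquad\pi=0,
\end{equation}
with $X_1X_2X_3\ne0$. The system \eqref{EP} requires $A=X-B(X)$ and $2A+dB(X)^{\mathsf T}A=0$. The first component of the latter equation is
\[
2X_1-3c_1X_2X_3-X_1(c_2^2X_3^2+c_3^2X_2^2)=0,
\]
and the others follow by symmetry. Multiplying the $i$-th component by $X_i$, we obtain the equivalent system
\begin{equation}\label{alg}
(1-\beta_i)(2-\beta_i)X_i^2=\sum_{j=1}^3\beta_j^2X_j^2,\qquad \beta_i=\frac{c_iX_1X_2X_3}{X_i^2},\qquad i=1,2,3.
\end{equation}

Let $f(\beta)=\beta/((1-\beta)(2-\beta))$. It suffices to find numbers $\beta_i<1$ and $\kappa\ne0$ with
\begin{equation}\label{betas}
f(\beta_i)=\kappa c_i,\qquad \sum_i\beta_if(\beta_i)=1 .
\end{equation}
Indeed, let $x_i=((1-\beta_i)(2-\beta_i))^{-1/2}$. Then $X_i=\kappa x_i/(x_1x_2x_3)$ satisfies both equations in \eqref{alg}.

Relabel the indices in \eqref{betas} so that $0<c_2/c_1\le1$, and hence $c_3/c_1<0$. The function $f$ decreases on $(-\infty,-\sqrt2]$ from the limit $0$, and increases on $[-\sqrt2,1)$ to $+\infty$, with $f(0)=0$. So, for each $\beta_1<0$ and $\kappa=f(\beta_1)/c_1$, the first equations of \eqref{betas} determine unique numbers $\beta_2\le-\sqrt2$ and $\beta_3\in(0,1)$. They depend continuously on $\beta_1$.

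As $\beta_1\to-\infty$, we have $\beta_2\to-\infty$ and $\beta_3\to0$, so $\sum\beta_if(\beta_i)\to2$. As $\beta_1\to0^-$, we have $\beta_3=O(\beta_1)$. The elementary inequality $\beta f(\beta)<1+3f(\beta)$, valid for $\beta<1$ and applied to $\beta_2$, then gives
\[
\sum_i\beta_if(\beta_i)<1+\frac{3c_2}{2c_1}\beta_1+O(\beta_1^2)<1 .
\]
The intermediate value theorem provides a solution of \eqref{betas}. The two cases together give a classification.

\begin{theorem}[Cubics of the rigid body]\label{thm:body}
For a left-invariant Riemannian metric on $SO(3)$, the following conditions are equivalent.
\begin{itemize}
\item[\rm(i)] Every Riemannian cubic extends to all of $\R$.
\item[\rm(ii)] At least two principal moments of inertia are equal.
\end{itemize}
If the three moments are distinct, there is a cubic which rotates about a fixed axis with angular speed proportional to $(t_*-t)^{-1}$.
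\end{theorem}

\paragraph{Example: moments in arithmetic progression.}
Let $(I_1,I_2,I_3)=(1-\delta,1+\delta,1)$ with $0<\delta<1$. Then $(c_1,c_2,c_3)=(c,c,-2c)$ with $c=\delta/\sqrt{1-\delta^2}$. The numbers $(\beta_1,\beta_2,\beta_3)=(-3,-3,\frac13)$ solve \eqref{betas}, and \eqref{ansatz} becomes
\[
\xi(t)=-\frac{1}{c\,(t_*-t)}\left(\frac1{\sqrt2},\frac1{\sqrt2},3\right).
\]
For small $\delta$ this is an explicit singular cubic on a homogeneous space of positive curvature. In the other direction, the metrics with $I_1=I_2$ and $I_3>\frac43I_1$ are cubically complete, although they are not locally symmetric and have some negative sectional curvatures. So neither hypothesis in the completeness theorem of \cite{PaNo2012} is necessary.

\section{Conclusions}

On every closed manifold of dimension at least two, the extension property of geodesics fails for Riemannian cubics of a $C^2$-open and dense set of metrics. It fails on an open set of initial data, whatever the sign of the curvature. The mechanism is an attracting periodic orbit of the flow reduced by scaling. For the rigid body, cubics are complete exactly when the body has an axis of dynamical symmetry.

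Several questions remain. We have proved $C^\infty$ approximation by incomplete metrics only under the hypothesis of Theorem \ref{thm:smooth}, and we do not know whether it holds for every metric. Nor have we classified the cubically complete metrics outside the left-invariant ones on $SO(3)$. Finally, splines of higher order have a similar scaling symmetry, but our use of the scalar equation for $m$ is specific to cubics.

\end{document}
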